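\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}

\title{A codimension one foliation whose length averages exist nowhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asaoka, Nakano, Varandas and Yokoyama constructed a smooth codimension one foliation of a compact Riemannian $3$-manifold and a continuous function whose averages over large balls in the leaves diverge on a non-empty open set. We give a short proof of their theorem, using the weak unstable foliation of a suspended hyperbolic toral automorphism and the cosine of the suspension coordinate. The proof consists of two area estimates in the hyperbolic plane. It also gives more: the foliation, the metric and the function are real-analytic, and the averages diverge at every point.
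\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A basic problem in the dynamics of foliations is to describe how a leaf is distributed in the ambient manifold. For a flow one does this with time averages. A leaf carries no time parameter, but it inherits a Riemannian metric, and one can average over its balls instead. This led Nakano and Yokoyama \cite{NY} to the following notion. Let $\F$ be a regular (that is, non-singular) foliation of a compact Riemannian manifold $M$. Write $B_r^\F(x)$ for the open ball of radius $r$ about $x$ in the leaf $\F(x)$, for the intrinsic distance of that leaf, and $|B_r^\F(x)|$ for its leafwise volume. For a continuous function $\varphi:M\to\RR$, put
\[
\ell_r\varphi(x)=\frac{1}{|B_r^\F(x)|}\int_{B_r^\F(x)}\varphi(y)\,dy .
\]
The \emph{length average} of $\varphi$ at $x$ is $\lim_{r\to\infty}\ell_r\varphi(x)$, when this limit exists.

Convergence is known in several situations. It holds at every point for codimension one $\mathcal C^1$ regular foliations of compact surfaces \cite[Corollary B]{NY}. For the related averages over balls in the universal covers of the leaves, Alvarez \cite[Theorem A]{Al} proved convergence for projective foliated $\mathbb{CP}^1$-bundles over closed negatively curved manifolds without transverse invariant measure, extending work of Bonatti and G\'omez-Mont \cite{BG}. Nakano and Yokoyama asked whether length averages always exist in codimension one.

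Asaoka, Nakano, Varandas and Yokoyama \cite[\S2.1]{ANVY} showed that they do not: for a certain codimension one $\mathcal C^\infty$ regular foliation of a compact Riemannian $3$-manifold, some continuous function has no length average at any point of a non-empty open set. Their proof \cite[\S6]{ANVY}, which is the only one we know of, has three stages. They design a metric on a pair of pants with long legs. They glue infinitely many copies into a tree-like surface, and control the balls of this surface. Finally they realize the surface isometrically as every leaf through an open set, by means of three circle diffeomorphisms in ping-pong position. Their result suggests two questions.
\begin{itemize}
\item[$\diamond$] Is a specially designed leaf geometry needed, or does divergence already occur in a classical example?
\smallskip
\item[$\diamond$] Can the averages of a single function diverge on the whole manifold?
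\end{itemize}

In this paper we answer both questions, and obtain a much shorter proof of the theorem, by examining the weak unstable foliation of the suspension of a hyperbolic toral automorphism. This foliation and its $\mathrm{Sol}$ metric are classical (see e.g.\ \cite[\S4.1]{Ca}). What we add is the observation that its length averages oscillate.

\section{Main results}\label{s:main}

\subsection{Everywhere irregular behavior}

Our main result is the following. As in \cite{ANVY}, the Riemannian metric is part of the example.

\begin{main}\label{thm:A}
For every $\varepsilon\in(0,1)$ there are a closed Riemannian $3$-manifold $M$, a codimension one regular foliation $\F$ of $M$ and a function $\varphi:M\to[-1,1]$, all real-analytic, such that
\begin{equation}\label{eq:osc}
\liminf_{r\to\infty}\ell_r\varphi(x)\le-1+\varepsilon
\quad\text{and}\quad
\limsup_{r\to\infty}\ell_r\varphi(x)\ge1-\varepsilon
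\qquad\text{for every }x\in M.
\end{equation}
In particular, the length average of $\varphi$ exists at no point of $M$.
\end{main}

This contains the theorem of \cite{ANVY} quoted above, with $M$ itself as the open set. As in that paper, the conclusion holds for a $\mathcal C^0$ open set of functions. Indeed $|\ell_r\psi-\ell_r\varphi|\le\|\psi-\varphi\|_{\mathcal C^0}$, so a continuous $\psi$ with $\|\psi-\varphi\|_{\mathcal C^0}<1-\varepsilon$ has no length average at any point. We also recover the higher-dimensional corollary of \cite[\S2.1]{ANVY}, in the same stronger form.

\begin{corollary}\label{cor:high}
Let $d\ge3$ and $1\le l\le d-2$ be integers. Then Theorem \ref{thm:A} remains true with $M$ of dimension $d$ and $\F$ of codimension $l$.
\end{corollary}

The other results of \cite{ANVY}, such as those on singular foliations of surfaces and on manifolds with corners, are not treated here.

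\subsection{Mechanism: hyperbolic discs and horocycles}

Our manifold fibers over a circle $\RR/T\ZZ$, and each leaf is covered by the hyperbolic plane. On this plane the circle coordinate lifts to a height function whose level sets are horocycles. As is familiar in hyperbolic geometry, most of the area of a disc of radius $r$ lies within a bounded height of the top of the disc, which is at height $r$ above the center. If $T$ is large, the ball $B^\F_r(x)$ is therefore concentrated over a small portion of the circle. As $r$ increases, this portion travels around the circle at unit speed, and so the averages cannot converge.

Two ideas here come from \cite[\S2.2 and \S6.2]{ANVY}: that divergence can be caused by a definite proportion of a ball lying near its boundary, and that balls can be controlled through a height function. An older relative is the periodicity that obstructs the convergence of ball averages for free groups \cite[Theorem 10.7]{Ne}. The simplification is that the hyperbolic plane already has the required geometry, so that no model leaf has to be built or realized. Nor do we need to know which leaves are simply connected. Passing from the plane to a leaf can only decrease the integral of a non-negative function, and for the lower bound on the area one embedded rectangle suffices.

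\subsection*{Organization of the paper}
Section \ref{s:proof} contains all the proofs. The example is defined in \S\ref{ss:constr}, its balls are described in \S\ref{ss:balls}, Theorem \ref{thm:A} is proved in \S\ref{ss:end}, and Corollary \ref{cor:high} in \S\ref{ss:cor}. Beyond basic differential geometry, we use only the formula for the distance in the hyperbolic plane.

\section{Proof of Theorem \ref{thm:A} and Corollary \ref{cor:high}}\label{s:proof}

\subsection{The foliated $3$-manifold}\label{ss:constr}

Let $n\ge2$ be an integer, to be chosen large, and put
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}^{n},\qquad
T=n\log\frac{3+\sqrt5}{2}>1,\qquad
\mathbf e_\pm=\Big(\frac{1\pm\sqrt5}{2},\,1\Big).
\]
Then $A\mathbf e_\pm=e^{\pm T}\mathbf e_\pm$, and the line $\RR\mathbf e_+$ meets $\ZZ^2$ only at the origin. We write points of $\RR^2\times\RR$ as $(z,t)$, with $z=u\mathbf e_++v\mathbf e_-$. Let $M$ be the quotient of $\RR^2\times\RR$ by the group of maps
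\begin{equation}\label{eq:deck}
(z,t)\longmapsto(A^kz+m,\;t-kT),\qquad k\in\ZZ,\ m\in\ZZ^2 .
\end{equation}
This is the mapping torus of the automorphism $A$ of $\RR^2/\ZZ^2$. It is a closed $3$-manifold, and the quotient map $(z,t)\mapsto[z,t]$ is a covering.

The map \eqref{eq:deck} multiplies $du$ by $e^{kT}$ and $dv$ by $e^{-kT}$. Hence it preserves the metric
\[
e^{2t}du^2+e^{-2t}dv^2+dt^2,
\]
the foliation by the planes $\{v=\text{const}\}$, and the function $\cos(2\pi t/T)$. These descend to a Riemannian metric, a codimension one regular foliation $\F$ and a function $\varphi$ on $M$, all real-analytic.

\subsection{Balls in the leaves}\label{ss:balls}

Let $\HH$ be the plane $\RR^2$ with coordinates $(w,s)$ and metric $e^{2s}dw^2+ds^2$. Its area element is $e^s\,dw\,ds$. Let $D_r\subset\HH$ be the open disc of radius $r$ about the origin.

\begin{lemma}\label{lem:disc}
For every $r\ge2$,
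\[
R_r:=(-1,1)\times(r-2,r-1)\ \subset\ D_r\ \subset\ \big\{(w,s):\ s<r,\ |w|<e^{(r-s)/2}\big\}.
\]
\end{lemma}

\begin{proof}
If $(w,s)\in R_r$, the broken line from $(0,0)$ through $(w,0)$ to $(w,s)$ has length $|w|+s<r$. This gives the first inclusion.

The map $(w,s)\mapsto w+ie^{-s}$ is an isometry from $\HH$ onto the hyperbolic upper half-plane. There the distance $\rho$ between two points $\zeta,\zeta'$ satisfies $\cosh\rho=1+|\zeta-\zeta'|^2/(2\operatorname{Im}\zeta\operatorname{Im}\zeta')$ \cite[Theorem 7.2.1]{Be}. Taking $\zeta=w+ie^{-s}$ and $\zeta'=i$, we see that $(w,s)\in D_r$ if and only if
\[
e^sw^2+e^s+e^{-s}<e^r+e^{-r}.
\]
This inequality forces $s<r$. Then $e^{-s}>e^{-r}$, and so $e^sw^2<e^r$.
\end{proof}

Now fix any point $x=[z_0,t_0]\in M$, and define
\[
p:\HH\to\F(x),\qquad p(w,s)=[\,z_0+e^{-t_0}w\,\mathbf e_+,\ t_0+s\,].
\]
The metric of $M$ pulls back under $p$ to $e^{2s}dw^2+ds^2$. Thus $p$ is a local isometry to the leaf, and it sends the origin to $x$.

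\begin{lemma}\label{lem:cover}
For every $r\ge2$, we have $p(D_r)=B_r^\F(x)$, and $p$ is injective on $R_r$.
\end{lemma}

\begin{proof}
Since $p$ preserves the lengths of paths, $p(D_r)\subset B_r^\F(x)$. Conversely, take a path in $\F(x)$ of length less than $r$ starting at $x$, and lift it to a path in $\RR^2\times\RR$ starting at $(z_0,t_0)$. The coordinate $v$ is constant along the lift. So the given path is the image under $p$ of a path in $\HH$ of the same length starting at the origin, and it ends in $p(D_r)$.

Suppose that two points $(w,s),(w',s')\in R_r$ have the same image. Then the corresponding points of $\RR^2\times\RR$ are related by a map \eqref{eq:deck}. Since $|s-s'|<1<T$, we have $k=0$ and $s=s'$. Hence $e^{-t_0}(w-w')\mathbf e_+\in\ZZ^2$, which gives $w=w'$.
\end{proof}

\subsection{Completion of the proof}\label{ss:end}

Put $c(s)=\cos\big(2\pi(t_0+s)/T\big)$. Then $\varphi(p(w,s))=c(s)$, and $c$ is Lipschitz with constant $2\pi/T$.

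\begin{prop}\label{prop:key}
For every $r\ge2$,
\[
|B_r^\F(x)|\ge\frac{e^r}{4}
\qquad\text{and}\qquad
\int_{B_r^\F(x)}|\varphi(y)-c(r)|\,dy\le\frac{16\pi}{T}\,e^r .
\]
\end{prop}

\begin{proof}
By Lemmas \ref{lem:disc} and \ref{lem:cover}, the local isometry $p$ embeds $R_r$ in $B_r^\F(x)$. The area of $R_r$ is at least $2e^{r-2}\ge e^r/4$, which proves the first estimate.

The local isometry $p$ covers each point of $B_r^\F(x)$ at least once by a point of $D_r$. Using this and then Lemma \ref{lem:disc}, we get
\begin{align*}
\int_{B_r^\F(x)}|\varphi(y)-c(r)|\,dy
&\le\int_{D_r}|c(s)-c(r)|\,e^s\,dw\,ds\\
&\le\int_{-\infty}^r\frac{2\pi}{T}(r-s)\cdot2e^{(r-s)/2}\cdot e^s\,ds\\
&=\frac{4\pi}{T}\,e^r\int_0^\infty\sigma e^{-\sigma/2}\,d\sigma
=\frac{16\pi}{T}\,e^r.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $n$ so large that $64\pi/T\le\varepsilon$. This choice does not depend on $x$. Dividing the second estimate of Proposition \ref{prop:key} by the first gives
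\[
\Big|\ell_r\varphi(x)-\cos\frac{2\pi(t_0+r)}{T}\Big|\le\frac{64\pi}{T}\le\varepsilon
\qquad\text{for all }r\ge2 .
\]
For $j\in\mathbb N$, the cosine equals $1$ at $r=jT-t_0$ and equals $-1$ at $r=(j+\frac12)T-t_0$. Letting $j\to\infty$ yields \eqref{eq:osc}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:high}}\label{ss:cor}

As in \cite[\S6.5]{ANVY}, we take products. Let $N$ and $N'$ be flat tori of dimensions $d-l-2$ and $l-1$, where $N$ has volume $|N|$ and diameter at most $1$. (A torus of dimension zero is a point, of volume $1$.) The Riemannian product $\widetilde M=M\times N\times N'$ has dimension $d$. The sets $L\times N\times\{\theta'\}$, with $L$ a leaf of $\F$ and $\theta'\in N'$, form a real-analytic foliation $\widetilde\F$ of codimension $l$. Let $\widetilde\varphi$ be the pull-back of $\varphi$ to $\widetilde M$.

For $\tilde x=(x,\theta,\theta')$ and $r\ge3$, we have
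\[
B_{r-1}^\F(x)\times N\times\{\theta'\}\ \subset\ B_r^{\widetilde\F}(\tilde x)\ \subset\ B_r^\F(x)\times N\times\{\theta'\}.
\]
Applying the first estimate of Proposition \ref{prop:key} to the left-hand set and the second to the right-hand set, we obtain
\[
|\ell_r\widetilde\varphi(\tilde x)-c(r)|
\le\frac{|N|\cdot16\pi e^r/T}{|N|\cdot e^{r-1}/4}
=\frac{64\pi e}{T}.
\]
Choose $n$ so that $64\pi e/T\le\varepsilon$. The same two sequences of radii as before give \eqref{eq:osc} for $\widetilde\varphi$ at every point of $\widetilde M$. \qed

\begin{thebibliography}{9}

\bibitem{Al}
S.~Alvarez, \emph{Gibbs measures for foliated bundles with negatively curved leaves}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1311.3574.

\bibitem{ANVY}
M.~Asaoka, Y.~Nakano, P.~Varandas and T.~Yokoyama, \emph{Length averages for codimension one foliations}, arXiv:2411.02106 (2024).

\bibitem{Be}
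A.~F.~Beardon, \emph{The Geometry of Discrete Groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{BG}
C.~Bonatti and X.~G\'omez-Mont, \emph{Sur le comportement statistique des feuilles de certains feuilletages holomorphes}, in: Essays on Geometry and Related Topics, Monogr. Enseign. Math. 38, 2001.

\bibitem{Ca}
D.~Calegari, \emph{The geometry of $\RR$-covered foliations}, Geom. Topol. \textbf{4} (2000); arXiv:math/9903173.

\bibitem{NY}
Y.~Nakano and T.~Yokoyama, \emph{Existence and non-existence of length averages for foliations}, Comm. Math. Phys. \textbf{372} (2019); arXiv:1810.07837.

\bibitem{Ne}
A.~Nevo, \emph{Pointwise ergodic theorems for actions of groups}, in: Handbook of Dynamical Systems, Vol.~1B, Elsevier, 2006; arXiv:math/0601222.

\end{thebibliography}

\end{document}
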